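\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\Fill}{\textsc{Fill}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Quarter Threshold for Non-Monotone\\
Submodular Maximization with Constant Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the elements of a ground set arrive one by one, and that we
must keep a set of at most $k$ of them that has large value under a
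nonnegative submodular function, while making a bounded number of changes
per arrival. \citet{aggarwal26} proved that the optimal limiting ratio for
this problem is $1/4$. The algorithm in that proof computes approximately
stationary points of the multilinear extension by sampling and then rounds
them. We give a short combinatorial proof. Our algorithm grows two disjoint
sets greedily, restarts them periodically from a random offset, and moves
the reported set toward one of them, chosen by a single coin. The analysis
consists of two elementary lemmas and uses no outside result. It gives ratio
$1/4-\eps$ with at most $\lceil1/\eps\rceil^2+1$ changes per arrival, and it
lowers the number of value queries for $N$ arrivals from
$\widetilde O(N^8\eps^{-3})$ to $O(N^2\eps^{-1})$. We also shorten the proof
of the matching upper bound. The shorter proof shows that ratio $1/4+\beta$
requires $k^{\Omega(\beta^2)}$ changes per arrival for large $k$, where the
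previous exponent was exponentially small in $1/\beta$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A selection that is in use while data keep arriving should be good at every
moment, and it should not be rebuilt abruptly. These two demands are hardest
to reconcile when the objective is not monotone. A new element can then
damage the current selection, and an old element can spoil the selection
that is meant to replace it.

Let $f$ be a nonnegative submodular function. At each time $t$ one element
arrives, and the algorithm names a set $S_t$ of at most $k$ of the elements
seen so far. The best value of such a set is $\OPT_t$. The goal is
$\E f(S_t)\ge\alpha\OPT_t$ for all $t$, with the recourse
$|S_t\symdiff S_{t-1}|$ bounded independently of $k$ and of the length of
the stream.

\citet{aggarwal26} determined the best possible $\alpha$. Ratio $1/4-\eps$
is attainable with recourse $O(\eps^{-2})$ and polynomially many queries,
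and constant recourse allows nothing above $1/4$. To our knowledge, that
paper contains the only previous proof. Its algorithm maintains a product
distribution in which each element has probability at most one half. The
expected value of such a distribution can only be estimated, and much of the
proof deals with the consequences. It needs a local search with sampled
gradients, a dual certificate that tolerates errors, concentration bounds
over the whole stream, and pipage rounding. Small budgets are handled by a
different algorithm.

We reprove the result with none of these tools.
Theorem~\ref{thm:algorithm} gives the algorithm, and
Theorem~\ref{thm:upper} and Corollary~\ref{cor:recourse} give the upper
bound. Each implies the corresponding statement of \citet{aggarwal26}; see
Table~\ref{tab:summary}.

Our algorithm (Section~\ref{sec:algorithm}) replaces the product
distribution by a fair choice between two disjoint sets. Each element still
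has probability at most one half, but the expected value is now known
exactly after two queries. At a checkpoint we build the two sets from
scratch with the TwinGreedy algorithm of \citet{han20}, under a budget
slightly below $k$. Until the next checkpoint, each arrival joins the set
that it improves more, if it improves either. The main observation is that
one charging argument covers both stages (Lemma~\ref{lem:value}). The
reported set walks toward the chosen set at a fixed speed, deleting before
it inserts. This rule keeps it feasible for every $k$, and it catches up
within a small fraction of the time between checkpoints
(Lemma~\ref{lem:tracking}).

The upper bound (Section~\ref{sec:upper}) keeps the idea of
\citet{aggarwal26}, a directed cut function on groups of shrinking sizes
analyzed by a telescoping sum of squares. We make two changes. All reported
sets are compared with the final one, so the core of the proof is an
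inequality about a single cut. Earlier groups are weighted geometrically
instead of uniformly, which removes the harmonic sums and improves the rate.

\begin{table}[t]
\centering
\caption{The two proofs compared. The first four rows concern ratio
$1/4-\eps$, with $0<\eps<1/4$ and $L=\lceil1/\eps\rceil$. The last row gives
the exponent $c$ for which ratio $1/4+\beta$ is shown to require recourse
$\Omega(\beta k^c)$ for large $k$.}\label{tab:summary}
\medskip
\small
\begin{tabular}{@{}lll@{}}
\toprule
 & \citet{aggarwal26} & This paper\\
\midrule
Recourse & $8L^2+1$ & $L^2+1$\\
Queries up to time $N$ & $O(N^8\eps^{-3}\log((N+1)/\eps))$
 & $O(N^2\eps^{-1})$\\
Random choices & clocks, samples, rounding, coins & one offset, one coin\\
Small budgets & separate algorithm & same algorithm\\
\midrule
Exponent $c$ & $e^{-\Theta(1/\beta)}$ & $1/\lceil16/\beta^2\rceil$\\
\bottomrule
\end{tabular}
\end{table}

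\section{Related work}\label{sec:related}

\paragraph{Consistent maximization.}
\citet{duetting24} introduced the model for monotone objectives. The
checkpoint method is due to \citet{duetting25}: recompute a solution about
every $\eps k$ arrivals, leave room for the elements that come in between,
and hide the transition in a short random window. It also underlies the
tight monotone results of \citet{fu26} and, with knowledge of the future,
of \citet{balkanski26}. Our schedule is a version of this method with one
random offset for the whole stream. For non-monotone objectives, the
streaming algorithm of \citet{feldman18} has constant recourse and ratio
$3-2\sqrt2$, which was the best known before \citet{aggarwal26}. From the
latter paper we take the plan of extending a checkpoint solution by arrivals
of positive marginal value, and the rule that deletions precede insertions.
Lemma~\ref{lem:value} is a discrete counterpart of its bound between
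checkpoints and yields the same coefficient.

\paragraph{Greedy algorithms with disjoint solutions.}
Using disjoint solutions to compensate for the lack of monotonicity is a
known device; see \citet{gupta10}. \citet{kuhnle19} grows two such solutions
alternately. TwinGreedy \citep{han20} lets them compete for each element and
attains ratio $1/4$ offline under a matroid constraint. \citet{feldman20}
study greedy algorithms with several solutions and interpret them as a
derandomization of subsampling. With a full budget and no arrivals after the
checkpoint, Lemma~\ref{lem:value} is the inequality of \citet{han20} for a
uniform matroid, and our charging is modeled on theirs. Our rule for later
arrivals is the classical greedy rule for submodular welfare with two
bidders \citep{fisher78,lehmann06}. What we add is that the two rules can be
run in succession, with a reduced budget, under one short analysis.

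\paragraph{Directed cuts.}
The hard instance of \citet{aggarwal26} builds on one of
\citet{buchbinder19} for online algorithms whose decisions are irrevocable.
Our inequality~\eqref{eq:static} is a weighted form of the known fact that
the largest directed cut of an acyclic digraph may contain only a $1/4+o(1)$
fraction of its arcs \citep{alon07}.

\section{Model and preliminaries}\label{sec:model}

\subsection{Model}

We use the model of \citet{aggarwal26}. The elements of
$V=\{e_1,\ldots,e_n\}$ arrive in this order, and $X_t=\{e_1,\ldots,e_t\}$.
The objective $f:2^V\to\mathbb R_{\ge0}$ satisfies
$f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq V$, and
$f(\varnothing)$ may be positive. The marginal value of $e\notin A$ is
$f(e\mid A)=f(A\cup\{e\})-f(A)$. It does not increase when $A$ grows, a
property called diminishing returns.

Given an integer budget $k\ge1$, an algorithm starts from $S_0=\varnothing$
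and reports at time $t$ a set $S_t\subseteq X_t$ with $|S_t|\le k$. Put
$\OPT_t=\max\{f(Q):Q\subseteq X_t,\ |Q|\le k\}$. The algorithm has ratio
$\alpha\ge0$ on an instance if $\E f(S_t)\ge\alpha\OPT_t$ for all $t$; the
instance does not depend on its random choices. It has recourse $C$ if
$|S_t\symdiff S_{t-1}|\le C$ always holds. It may remember every arrival and
bring back deleted elements. In Section~\ref{sec:algorithm} it learns about
$f$ only by querying values of subsets of $X_t$. In Section~\ref{sec:upper}
it has full foresight, which means that it is given the whole instance at
the start.

\subsection{Preliminaries}

We need two inequalities. Inserting the elements of $Q\setminus A$ one after
another and using diminishing returns gives
\begin{equation}\label{eq:marginals}
 f(A\cup Q)\le f(A)+\sum_{e\in Q\setminus A}f(e\mid A).
\end{equation}
If $A_1$ and $A_2$ are disjoint, then $A_1\cup Q$ and $A_2\cup Q$ intersect
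in $Q$, and their union has nonnegative value. Submodularity therefore gives
\begin{equation}\label{eq:disjoint}
 f(Q)\le f(A_1\cup Q)+f(A_2\cup Q).
\end{equation}

\section{Achievable result}\label{sec:algorithm}

\begin{theorem}[Ratio $1/4-\eps$ with constant recourse]\label{thm:algorithm}
Let $0<\eps<1/4$ and $L=\lceil1/\eps\rceil$. For every budget $k\ge1$, every
nonnegative submodular $f$, and every arrival order,
Algorithm~\ref{alg:main} reports feasible sets with
\[
 \E f(S_t)\ge(1/4-\eps)\OPT_t\qquad\text{for all }t.
\]
On every execution it has recourse at most $L^2+1$ and makes
$O(N^2\eps^{-1})$ value queries up to time $N$, all on sets of arrived
elements. It does not need to know $n$.
\end{theorem}

For $\eps\ge1/4$, reporting the empty set gives the same ratio with no
recourse and no queries.

\subsection{The algorithm}

The period $b$ and the reduced budget $K$ are
\begin{equation}\label{eq:parameters}
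 b=\lceil k/L\rceil,\qquad K=k-b+1,\qquad\text{so that}\qquad
 (1-1/L)k<K\le k.
\end{equation}

The algorithm keeps two disjoint sets $A_1,A_2$ and enlarges them with one
routine, $\Fill(Y,c)$. We say that this call \emph{offers} the elements of
$Y$ with \emph{capacity} $c$. A pair $(e,i)$ with $i\in\{1,2\}$ is
\emph{eligible} if
\[
 e\in Y\setminus(A_1\cup A_2),\qquad |A_i|<c,\qquad f(e\mid A_i)>0.
\]
While there is an eligible pair, the routine selects one that maximizes
$f(e\mid A_i)$ and inserts $e$ into $A_i$. Ties are broken by a fixed rule.

\begin{algorithm}[ht]
\caption{Two greedy sets with periodic restarts}\label{alg:main}
\begin{algorithmic}[1]
\State draw $U\in\{0,\ldots,b-1\}$ and $I\in\{1,2\}$ uniformly and
independently
\State $A_1,A_2,S\gets\varnothing$
\For{$t=1,2,\ldots$}
 \If{$t\equiv U\pmod b$}
  \State $A_1,A_2\gets\varnothing$; \ $\Fill(X_t,K)$
  \Comment{checkpoint}
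 \Else
  \State $\Fill(\{e_t\},\infty)$
 \EndIf
 \For{$L^2+1$ steps}
  \If{$S\not\subseteq A_I$} delete from $S$ an element of $S\setminus A_I$
  \ElsIf{$S\ne A_I$} insert into $S$ an element of $A_I\setminus S$
  \EndIf
 \EndFor
 \State report $S_t=S$
\EndFor
\end{algorithmic}
\end{algorithm}

Time zero also counts as a checkpoint, with the empty call $\Fill(X_0,K)$.
The \emph{target} $T_t$ is the set $A_I$ at the end of time $t$, and
$T_0=\varnothing$. The evolution of $A_1$ and $A_2$ depends on $U$, but not
on $I$ or $S$.

\subsection{The value of the two sets}

\begin{lemma}[Value]\label{lem:value}
On every execution, the sets at the end of time $t$ satisfy
\[
 f(A_1)+f(A_2)\ge\frac{K}{k+K}\OPT_t.
\]
\end{lemma}

\begin{proof}
Consider only the calls made at or after the last checkpoint $s\le t$.
During these calls the two sets grow from $\varnothing$, and each element of
$X_t$ is offered exactly once. For $e\in A_1\cup A_2$, let $\delta(e)>0$ be
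its marginal value when it was inserted. Put $\delta(e)=0$ for all other
elements, and write $\delta(B)=\sum_{e\in B}\delta(e)$. Let $\lambda_i$ be
the $K$-th largest value of $\delta$ on $A_i$, or zero if $|A_i|<K$. Then
\begin{equation}\label{eq:gains}
 K\lambda_i\le\delta(A_i)=f(A_i)-f(\varnothing)\le f(A_i).
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
 f(e\mid A_i)\le\max\{\delta(e),\lambda_i\}
 \qquad(e\in X_t\setminus A_i).
\end{equation}
Suppose that $g=f(e\mid A_i)>\delta(e)\ge0$, and look at the call that
offers $e$. By diminishing returns, the marginal value of $e$ for the $i$-th
set is at least $g$ throughout this call. So, as long as $e$ is in neither
set and the $i$-th set is below capacity, $(e,i)$ is eligible and the call
makes another insertion, of marginal value at least $g$. The inserted
element is not $e$, because $\delta(e)<g$. Hence this goes on until the
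$i$-th set reaches capacity. The call is therefore the one at the
checkpoint, and it puts $K$ elements with $\delta\ge g$ into $A_i$. Thus
$g\le\lambda_i$, which proves \eqref{eq:claim}.

Let $Q\subseteq X_t$ with $|Q|\le k$ attain $\OPT_t$. If $\lambda_i>0$, then
$A_i\setminus Q$ has at least $K-|A_i\cap Q|$ elements with
$\delta\ge\lambda_i$. Since $|Q\setminus A_i|\le k-|A_i\cap Q|$, we get
\[
 \lambda_i|Q\setminus A_i|\le\delta(A_i\setminus Q)+(k-K)\lambda_i,
\]
and this is trivial if $\lambda_i=0$. Together with \eqref{eq:marginals},
\eqref{eq:claim}, and \eqref{eq:gains}, it gives
\[
 f(A_i\cup Q)
 \le f(A_i)+\delta(Q\setminus A_i)+\lambda_i|Q\setminus A_i|
 \le\frac kK f(A_i)+\delta(A_i\symdiff Q).
\]
An element of $A_1\cup A_2$ lies in exactly one of $A_1,A_2$, and hence in
exactly one of $A_1\symdiff Q$ and $A_2\symdiff Q$. So
$\delta(A_1\symdiff Q)+\delta(A_2\symdiff Q)=\delta(A_1)+\delta(A_2)
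\le f(A_1)+f(A_2)$. Summing over $i$ and using \eqref{eq:disjoint} yields
$f(Q)\le(k/K+1)\bigl(f(A_1)+f(A_2)\bigr)$.
\end{proof}

\subsection{Feasibility and recourse}

\begin{lemma}[Following the target]\label{lem:tracking}
On every execution, $S_t\subseteq X_t$, $|S_t|\le k$, and
$|S_t\symdiff S_{t-1}|\le L^2+1$. For each $t$, there is an event determined
by $U$, of probability at least $1-2/L$, on which $S_t=T_t$.
\end{lemma}

\begin{proof}
The recourse bound is built into the algorithm. The target has at most $K$
elements at a checkpoint and gains at most $b-1$ before the next one, so
$|T_t|\le k$. Because deletions come first, $S_t\subseteq S_{t-1}$ or
$S_t\subseteq T_t$. Feasibility follows by induction.

Let $d_t=|S_t\symdiff T_t|$ and $x_+=\max\{x,0\}$. Each of the $L^2+1$ steps
lowers $|S\symdiff T_t|$ by one, unless it is already zero. At a checkpoint
this distance starts at no more than $2k$, so $d_t\le(2k-L^2)_+$. At any
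other time it starts at no more than $d_{t-1}+1$, so
$d_t\le(d_{t-1}-L^2)_+$.

Fix $t$, and let $a\in\{0,\ldots,b-1\}$ be the residue of $t-U$ modulo $b$.
If $t-a\ge1$, then $t-a$ is the last checkpoint and
$d_t\le(2k-(a+1)L^2)_+$. Otherwise the last checkpoint is time zero, and
$d_t=d_0=0$. So $S_t=T_t$ on the event $a+1\ge2k/L^2$. Since $a+1$ is
uniform on $\{1,\ldots,b\}$, this event fails with probability at most
$2k/(L^2b)\le2/L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:algorithm}}

\begin{proof}
Lemma~\ref{lem:tracking} gives feasibility and the recourse bound. Given
$U$, the sets $A_1,A_2$ at time $t$ are fixed and $I$ is uniform. By
Lemma~\ref{lem:value} and \eqref{eq:parameters},
\[
 \E[f(T_t)\mid U]\ge\frac{K}{2(k+K)}\OPT_t\ge\frac K{4k}\OPT_t
 \ge\frac14\Bigl(1-\frac1L\Bigr)\OPT_t.
\]
We use this bound on the event of Lemma~\ref{lem:tracking}, and
$f(S_t)\ge0$ outside it. This gives
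\[
 \E f(S_t)\ge\frac14\Bigl(1-\frac2L\Bigr)\Bigl(1-\frac1L\Bigr)\OPT_t
 \ge\Bigl(\frac14-\frac3{4L}\Bigr)\OPT_t
 \ge\Bigl(\frac14-\eps\Bigr)\OPT_t.
\]

Among the times $1,\ldots,N$ there are at most $N/b+1$ checkpoints. Each
makes at most $\min\{2k,N\}$ insertions, and each search for an eligible
pair takes $O(N)$ queries. Since $(N/b+1)\min\{2k,N\}\le(2L+1)N$, the
checkpoints use $O(N^2L)$ queries in total. Every other arrival uses $O(1)$
queries. All queried sets consist of arrived elements, and $n$ is never
used.
\end{proof}

\section{Upper bound result}\label{sec:upper}

\begin{theorem}[No ratio above $1/4$]\label{thm:upper}
Let $C\ge0$, and let $q,\rho\ge2$, $m\ge1$, and $k\ge q^m$ be integers. On a
suitable directed-cut instance with budget $k$, any algorithm with full
foresight, recourse $C$, and ratio $\alpha$ satisfies
\begin{equation}\label{eq:upper}
 \alpha\le\frac14+\frac C{q-1}+\frac1{\rho-1}+\frac1{\sqrt m}.
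\end{equation}
In particular, no algorithm whose recourse is independent of $k$ and $n$ has
a fixed ratio above $1/4$ on all instances.
\end{theorem}

Under the same hypotheses, the bound of \citet{aggarwal26} has
$\bigl(\sum_{i=1}^{m+1}i^{-2}\bigr)/\bigl(2\sum_{i=2}^{m+1}i^{-1}\bigr)$ as
its last term. Summing $2/(i\sqrt m)\le1/m+1/i^2$ over $i=2,\ldots,m+1$
shows that this is at least $1/\sqrt m$, so \eqref{eq:upper} implies that
bound.

\begin{proof}
Disjoint groups $G_0,\ldots,G_m$ with $|G_i|=q^{m-i}$ arrive in this order.
Let $t_i$ be the time at which $G_i$ is complete, so that $n=t_m$. Let $u_i$
be the uniform probability measure on $G_i$, put $\gamma=1/\sqrt m$, and
define $\pi_0=u_0$ and $\pi_i=(1-\gamma)\pi_{i-1}+\gamma u_i$. Then $\pi_i$
is a probability measure on $G_0\cup\cdots\cup G_i$. Set
\[
 h_i(S)=u_i(S)\,\pi_{i-1}(V\setminus S)\in[0,1],\qquad
 f(S)=\sum_{i=1}^m\rho^{\,i}h_i(S).
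\]
This is the cut function of the digraph with an arc of weight
$\rho^{\,i}u_i(a)\pi_{i-1}(v)$ from each $a\in G_i$ to each $v$ in an
earlier group, so it is nonnegative and submodular.

We first show that every $S\subseteq V$ satisfies
\begin{equation}\label{eq:static}
 \frac1m\sum_{i=1}^mh_i(S)\le\frac14+\frac1{\sqrt m}.
\end{equation}
Let $\phi_i=\pi_i(V\setminus S)$. Then
$\phi_i=\phi_{i-1}+\gamma(1-\phi_{i-1}-u_i(S))$, and the term in parentheses
lies in $[-1,1]$. Squaring and using $\phi_{i-1}(1-\phi_{i-1})\le1/4$ gives
\[
 \phi_i^2-\phi_{i-1}^2\le2\gamma\bigl(1/4-h_i(S)\bigr)+\gamma^2.
\]
The left sides sum to $\phi_m^2-\phi_0^2\ge-1$, and $m\gamma^2=1$. Hence
$\sum_i(h_i(S)-1/4)\le1/\gamma=\sqrt m$, which is \eqref{eq:static}.

Now fix $i\ge1$. The set $G_i$ is feasible at time $t_i$, so
$\OPT_{t_i}\ge f(G_i)=\rho^{\,i}$. For $l>i$ we have $h_l(S_{t_i})=0$,
because $G_l$ has not arrived. The terms with $l<i$ contribute at most
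$\rho^{\,i}/(\rho-1)$ to $f(S_{t_i})$. Therefore
$\alpha\le\E h_i(S_{t_i})+1/(\rho-1)$.

The measures $u_i$ and $\pi_{i-1}$ have disjoint supports, and neither gives
an element mass above $1/|G_i|$. One insertion or deletion thus changes
$h_i$ by at most $1/|G_i|$. Only $n-t_i\le|G_i|/(q-1)$ arrivals follow time
$t_i$, so $h_i(S_{t_i})\le h_i(S_n)+C/(q-1)$ on every execution. Hence
\[
 \alpha\le\E h_i(S_n)+\frac C{q-1}+\frac1{\rho-1}.
\]
Averaging over $i$ and applying \eqref{eq:static} to $S_n$ proves
\eqref{eq:upper}. For the last assertion, keep $C$ fixed and let $q$,
$\rho$, and $m$ grow, with $k=q^m$.
\end{proof}

\begin{corollary}[Recourse for ratio $1/4+\beta$]\label{cor:recourse}
Let $0<\beta\le1$, $m=\lceil16/\beta^2\rceil$, and $k\ge2^m$. If an
algorithm with full foresight has ratio $1/4+\beta$ and recourse $C_k$ on
all instances with budget $k$, then
\[
 C_k\ge\frac\beta2\bigl(\lfloor k^{1/m}\rfloor-1\bigr).
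\]
\end{corollary}

\begin{proof}
Take $q=\lfloor k^{1/m}\rfloor\ge2$ and $\rho=1+\lceil4/\beta\rceil$ in
\eqref{eq:upper}. Its last two terms are at most $\beta/4$ each, so
$C_k/(q-1)\ge\beta/2$.
\end{proof}

\citet{aggarwal26} proves this statement with the larger number
$\lceil\exp(1+\pi^2/(3\beta))\rceil-1$ in place of $m$.

\section{Conclusion}\label{sec:conclusion}

Two disjoint greedy sets, one coin, and one random offset suffice to reach
the threshold $1/4$, with a quadratic number of queries. The recourse is
still of order $\eps^{-2}$. One factor $1/\eps$ comes from restarting every
$\eps k$ arrivals, and the other from finishing each transition within an
$\eps$ fraction of that period. We do not know whether recourse $O(1/\eps)$
is enough.

\begin{thebibliography}{99}
\small

\bibitem[Aggarwal(2026)]{aggarwal26}
V.~Aggarwal.
Tight bounds for non-monotone submodular maximization under a cardinality
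constraint with constant recourse.
arXiv:2611.20257, 2026.

\bibitem[Alon et~al.(2007)]{alon07}
N.~Alon, B.~Bollob\'as, A.~Gy\'arf\'as, J.~Lehel, and A.~Scott.
Maximum directed cuts in acyclic digraphs.
\emph{Journal of Graph Theory}, 55(1):1--13, 2007.

\bibitem[Balkanski et~al.(2026)]{balkanski26}
E.~Balkanski, P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard,
O.~Svensson, and M.~Zadimoghaddam.
Consistent submodular maximization with full foresight.
arXiv:2611.06223, 2026.

\bibitem[Buchbinder et~al.(2019)]{buchbinder19}
N.~Buchbinder, M.~Feldman, and R.~Schwartz.
Online submodular maximization with preemption.
\emph{ACM Transactions on Algorithms}, 15(3), 2019. arXiv:1501.05801.

\bibitem[D\"utting et~al.(2024)]{duetting24}
P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, and M.~Zadimoghaddam.
Consistent submodular maximization.
In \emph{ICML}, 2024.

\bibitem[D\"utting et~al.(2025)]{duetting25}
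P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, O.~Svensson, and
M.~Zadimoghaddam.
The cost of consistency: Submodular maximization with constant recourse.
In \emph{STOC}, 2025. arXiv:2412.02492.

\bibitem[Feldman et~al.(2018)]{feldman18}
M.~Feldman, A.~Karbasi, and E.~Kazemi.
Do less, get more: Streaming submodular maximization with subsampling.
In \emph{NeurIPS}, 2018.

\bibitem[Feldman et~al.(2020)]{feldman20}
M.~Feldman, C.~Harshaw, and A.~Karbasi.
How do you want your greedy: Simultaneous or repeated?
arXiv:2009.13998, 2020.

\bibitem[Fisher et~al.(1978)]{fisher78}
M.~L. Fisher, G.~L. Nemhauser, and L.~A. Wolsey.
An analysis of approximations for maximizing submodular set functions II.
\emph{Mathematical Programming Study}, 8:73--87, 1978.

\bibitem[Fu et~al.(2026)]{fu26}
S.~Fu, Q.~Zhang, and D.~Tao.
A sharp barrier of consistent submodular maximization: Any improvement over
$2-\sqrt2$ entails exponential queries or linear recourse.
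arXiv:2609.09986, 2026.

\bibitem[Gupta et~al.(2010)]{gupta10}
A.~Gupta, A.~Roth, G.~Schoenebeck, and K.~Talwar.
Constrained non-monotone submodular maximization: Offline and secretary
algorithms.
In \emph{WINE}, 2010. arXiv:1003.1517.

\bibitem[Han et~al.(2020)]{han20}
K.~Han, Z.~Cao, S.~Cui, and B.~Wu.
Deterministic approximation for submodular maximization over a matroid in
nearly linear time.
In \emph{NeurIPS}, 2020. arXiv:2010.11420.

\bibitem[Kuhnle(2019)]{kuhnle19}
A.~Kuhnle.
Interlaced greedy algorithm for maximization of submodular functions in
nearly linear time.
In \emph{NeurIPS}, 2019. arXiv:1902.06179.

\bibitem[Lehmann et~al.(2006)]{lehmann06}
B.~Lehmann, D.~Lehmann, and N.~Nisan.
Combinatorial auctions with decreasing marginal utilities.
\emph{Games and Economic Behavior}, 55(2):270--296, 2006.

\end{thebibliography}
\end{document}
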